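# Stretched exponential decay laws in ultrarelativistic chaotic scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The escape of relativistic particles from a potential well can be timed with an inertial clock or with the proper time of each particle. The two decay laws have been related through a mean Lorentz factor. We prove that this relation breaks down at long times in the ultrarelativistic Hénon–Heiles system. We derive an explicit proper-time law that begins as a stretched exponential, exp(−√(g s ln s)), where s is a scaled proper time, and later becomes a slow exponential. It bounds the survival probability from below whenever the exits remain open in the limit. At high energies it is asymptotically exact, constant included, for particles near a Lyapunov orbit, although their inertial decay is at least exponential. If the inertial decay from the whole scattering region is exponential, the stretching exponent there is also exactly 1/2.

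## I. INTRODUCTION

A particle in an open potential well may wander chaotically for some time before it leaves. For an ensemble, this process is summarized by the decay law, the fraction of particles still inside as a function of time. Hyperbolic dynamics produces exponential decay, whereas KAM tori slow it down [1]. For the Hénon–Heiles system, Zhao and Du [2] used the ergodic hypothesis to estimate the rate as the quotient $\alpha_e$ of the outgoing flux and the phase space volume.

In a relativistic system one must also choose a clock. Regular changes of time rescale Lyapunov exponents without changing their sign [3], and transient chaos has been found numerically to be robust under the passage to proper time [4]. Fernández, López, Seoane and Sanjuán [5] computed $\alpha_e$ for the relativistic Hénon–Heiles system and proposed, for the proper time $\tau$, the law

$$N(\tau)=N_0\,e^{-\bar\gamma\alpha_e\tau},\qquad \bar\gamma=\tfrac12(1+\gamma_0). \tag{1}$$

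Here $\gamma_0=(1-\beta^2)^{-1/2}$ is the Lorentz factor at the center of the well. Their simulations, for $\beta\le0.75$, support Eq. (1) at short times, and they left open the derivation of laws that do not assume ergodicity. Later work has studied the trapped trajectories numerically [6]. We know of no analytical result on the proper-time decay at long times.

Our purpose is to obtain such a law as $\beta\to1$, with no ergodic hypothesis. The mechanism is that a fast particle ages mostly while it is almost at rest, that is, during nearly head-on collisions with the potential wall. Trajectories close to a Lyapunov orbit undergo long sequences of such collisions. As a result, time dilation changes the form of the decay law, and Eq. (1) overestimates the long-time rate by an unbounded factor.

We describe the model in Sec. II. In Sec. III we derive the new law as a bound for the whole scattering region and compare the two clocks. In Sec. IV we prove that the law is sharp near the Lyapunov orbits. Section V contains the conclusions, and the Appendix proves a transversality property.

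## II. MODEL DESCRIPTION

We use the Hamiltonian of Ref. [5],

$$H=c\sqrt{c^2+|p|^2}+\tfrac12(x^2+y^2)+x^2y-\tfrac13y^3=E=\gamma_0c^2 .$$

We measure lengths, momenta and times in units of $E^{1/3}$, $E/c$ and $E^{1/3}/c$, and put

$$a=E^{-1/3},\qquad m=1/\gamma_0,\qquad \Lambda=\ln\gamma_0 .$$

With $q=(x,y)$ and $z=(q,p)$, the energy shell and the equations of motion become

$$\sqrt{m^2+|p|^2}=n(q):=1-\tfrac a2(x^2+y^2)-x^2y+\tfrac13y^3, \tag{2}$$

$$\dot q=v(p):=\frac{p}{\sqrt{m^2+|p|^2}},\qquad \dot p=\nabla n=\big(-x(a+2y),\,f\big),\qquad f=y^2-ay-x^2. \tag{3}$$

The *wall* is the curve $n=m$, and the exits are open when $a^3/6<1-m$. We fix any $a_1<6^{1/3}$, allow $0\le a\le a_1$, and take $m>0$ small. This covers the limit $c\to0$ at any fixed $E>1/6$. It also covers the procedure of Ref. [5], where the maximum speed is fixed and $\beta\to1$ means $(a,m)\to(0,0)$. From now on $c$ and $C$ denote positive constants independent of $a$ and $m$.

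The Lorentz factor is $n/m$. Hence the scaled proper time $s=\gamma_0\tau$ obeys

$$ds=dt/n. \tag{4}$$

At high energies the escapes are delimited by the Lyapunov orbits rather than by the saddle points [5]. We therefore take as scattering region a fixed large disc that contains these orbits in its interior. Initial conditions follow the normalized microcanonical measure, proportional to $n\,dx\,dy\,d\theta$, where $\theta$ is the direction of $p$. We write $P(t)$ for the fraction of particles that remain inside during the inertial time $t$, and $P_\tau(s)$ for the fraction that remain during their own proper time $s$. In these units $\alpha_e\ge c$, and Eq. (1) reads $P_\tau(s)=e^{-(1+m)\alpha_e s/2}$.

We first construct the Lyapunov orbits, adapting the shooting method used for the Newtonian problem by Churchill, Pecelli and Rod [7].

**Lemma 1.** *There is a periodic orbit $\Gamma$, symmetric about $x=0$, that oscillates between two turning points on the wall, where $p=0$. It lies in a fixed bounded set, and its period $4T$ satisfies $c\le T\le C$. If $t=0$ is a turning point, then $|p(t)|\ge c|t|$ for $|t|\le T$.*

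*Proof.* In the first quadrant the wall is the graph

$$x^2=\frac{1-m-ay^2/2+y^3/3}{y+a/2}.$$

Let $y_-$ be the height at which it meets the symmetry axis $y=x/\sqrt3$. There $f<0$. Since $f\to+\infty$ along the wall, it has a first zero at some height $y_+>y_-$, and $c\le y_-<y_+\le C$.

Release a particle from rest on the wall at a height $y_0\in[y_-,y_+)$. It enters the set $\{x>0,\ y>0,\ p_y<0\}$. In this set $p_x$ is negative and decreasing, so the particle leaves it in finite time. There are three possibilities.

(i) It leaves with $p_y<0$, through $x=0$ or $y=0$. This is an open condition on $y_0$, and it holds for $y_0=y_-$.

(ii) It leaves with $p_y=0$ and $x>0$. Then $f\ge0$, which forces $y>0$. If $f$ vanished we would have $\ddot p_y=-2x\dot x>0$, and $p_y$ would have been positive just before. Thus $f>0$, and this condition is open too. It holds for $y_0$ near $y_+$, because on the orbit released at $y_+$ we have initially $f=\dot f=0$ and $\ddot f=-2x\ddot x>0$.

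(iii) It leaves with $p_y=0$ and $x=0$.

By connectedness, (iii) occurs for some $y_0$, at a time $T$. Reflection and time reversal complete this arc to $\Gamma$.

Since the speed is at most 1, we have $T\ge c$, and $|\dot p_x|\ge c$ during a fixed initial time $t_1$. Afterwards $|p_x|$ keeps increasing. Hence $|p_x|\ge c\min(t,t_1)$, which gives $T\le C$ and the last claim. ∎

We denote by $g$ the value of $|\nabla n|$ at the turning points of $\Gamma$. It satisfies $c\le g\le C$. For $a=m=0$ it equals $x^2+y^2$, and the bounds $y_-\le y_0\le y_+$ give $2<g<2.7$.

Next we control the aging of an arbitrary particle.

**Lemma 2.** *Let $0<\nu\le1$.*

*(a) An orbit segment in the disc, of duration $t$ and with $n\ge\nu$, has proper time $s\le C(1+t)\ln(e/\nu)$.*

*(b) The orbits that reach a point of the disc with $n\le\nu$, within a given time interval of length $t$, have measure at most $C(1+t)\nu$.*

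*Proof.* The critical values of $n$ are $1$ and $1-a^3/6$. Thus $|\nabla n|\ge c$ in a fixed layer $n\le n_0$. By Eqs. (3) and (4), and since $|p|\le n$,

$$\frac{d^2n}{ds^2}=n|\nabla n|^2+p\cdot(\nabla^2n)p=n\big(|\nabla n|^2+O(n)\big), \tag{5}$$

where $\nabla^2n$ is the Hessian. For small $n_0$ this is at least $\omega^2n$, with $\omega>0$ fixed. During a stay in the layer we then have $n\ge\nu\cosh\omega(s-s_0)$, where $s_0$ is the position of the minimum. The stay therefore lasts a proper time at most $(2/\omega)\ln(2n_0/\nu)$.

Since $|\dot n|\le C$, at most $C(1+t)$ stays reach $n<n_0/2$. The rest of the segment contributes at most $2t/n_0$. This proves (a).

For (b), sample the orbit at times spaced by $\nu$. At one of them $n\le C\nu$. In a bounded region this set has measure $O(\nu^2)$, so Liouville's theorem gives the bound $C(1+t/\nu)\nu^2$. ∎

## III. DECAY LAWS IN THE SCATTERING REGION

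Define

$$M(\ell)=\max\{3,\min(\ell,\Lambda)\},\qquad A(L)=\int_0^L\frac{M(\ell)}{\ln M(\ell)}\,d\ell ,$$

and let $F(s)$ be the solution of

$$\frac4g\,A\!\left(\frac F2\right)=s. \tag{6}$$

The function $A$ is convex and $A(0)=0$. For large $L$ and $\Lambda$, we have $A\sim L^2/(2\ln L)$ if $L\le\Lambda$, and $A\sim(\Lambda L-\Lambda^2/2)/\ln\Lambda$ if $L\ge\Lambda$. Hence

$$F(s)\sim\begin{cases}\sqrt{g\,s\ln s}, & s\le s_c,\\[4pt] \Lambda+\dfrac{g\ln\Lambda}{2\Lambda}\,s, & s\ge s_c,\end{cases}\qquad s_c=\frac{2\Lambda^2}{g\ln\Lambda}. \tag{7}$$

The crossover time $s_c$ diverges as $\beta\to1$.

Let the *tube* be the set of points of the energy shell within phase space distance $\rho$ of $\Gamma$. We define $Q(t)$ and $Q_\tau(s)$ like $P$ and $P_\tau$, with the same normalization, but counting only particles that remain in the tube.

**Theorem 1.** *Given $\eta>0$ and a small $\rho>0$, for all sufficiently large $s$ and $\gamma_0$, and all $a\le a_1$,*

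$$P_\tau(s)\ge Q_\tau(s)\ge e^{-(1+\eta)F(s)} .$$

Bounding survival by following a periodic orbit is a standard idea [1,8]. Here the vector field loses its Lipschitz bound at $p=0$ as $m\to0$, so we need an estimate that is uniform in $m$. We use the elementary inequality for unit vectors

$$|v(p)-v(p')|\le\min\Big\{2,\ \frac{2|p-p'|}{\sqrt{m^2+|p'|^2}}\Big\}. \tag{8}$$

**Lemma 3.** *Let $z_*(t)$ be $\Gamma$, with a turning point at $t=0$. If an orbit satisfies $|z-z_*|\le\delta\le1$ at some $t_0\in[-T,T]$, then*

$$|z-z_*|\le C\delta\ln\frac{e}{\max(\delta,m)}\qquad\text{on }[t_0,T].$$

*Proof.* Write $(\delta q,\delta p)=z-z_*$. By Eq. (8) and Lemma 1,

$$|\delta\dot p|\le C|\delta q|,\qquad |\delta\dot q|\le\min\Big\{2,\frac{C|\delta p|}{\max(m,|t|)}\Big\}.$$

For $t_0\le t\le0$, integrating twice gives

$$|\delta p(t)|\le C\delta+C\int_{t_0}^t\frac{t-t'}{|t'|}\,|\delta p(t')|\,dt'.$$

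The kernel is at most 1, so Gronwall's inequality yields $|\delta p|\le C\delta$. On this interval we obtain $|\delta q|\le CI$, where

$$I=\int_{-T}^T\min\Big\{2,\frac{C\delta}{\max(m,|t|)}\Big\}dt\le C\delta\ln\frac e{\max(\delta,m)} .$$

For $t\ge\max(t_0,0)$, let $D(t)=\sup_{[t_0,t]}|\delta q|$. Then $|\delta p(t)|\le C\delta+CtD(t)$, and therefore $D(t)\le CI+C\int^tD$. A second use of Gronwall's inequality finishes the proof. ∎

*Proof of Theorem 1.* If an orbit stays within $\delta$ of $z_*$ on $[-T,T]$, then $n\le m+\delta+g|t|+Ct^2$. In this half period it gains the proper time

$$\int_{-T}^T\frac{dt}n\ge\frac2g\ln\frac1{m+\delta}-C. \tag{9}$$

On the section $x=0$, with coordinates $(y,p_y)$, take a disc $B$ of radius $e^{-L}$ around a crossing point of $\Gamma$. Put

$$L_0=L-C,\qquad L_{j+1}=L_j-\ln\big(CM(L_j)\big).$$

Continue the sequence as long as $L_{j+1}\ge L_*$, where $L_*$ is a large constant with $e^{-L_*}\le\rho$. By Lemma 3, every orbit from $B$ stays within $e^{-L_{j+1}}$ of $\Gamma$ during its $(j+1)$th half period.

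In what follows, $o(1)$ is as small as we wish when $L_*$, $\Lambda$ and then $L$ are large. By Eq. (9), that half period contributes a proper time of at least $(2/g-o(1))M(L_j)$. On the other hand,

$$A(L_j)-A(L_{j+1})\le(1+o(1))M(L_j).$$

Summing over $j$, the orbit remains in the tube for a proper time of at least $(2/g-o(1))A(L)$.

By time reversal the same is true in the past. Take as initial conditions the points that these orbits occupy during the first $T/2$ units of time of the whole segment. They form a flow box of measure at least $ce^{-2L}$, and they survive for a proper time $(4/g-o(1))A(L)$.

Choose $2L=(1+\eta/2)F(s)$. By convexity $(4/g)A(L)\ge(1+\eta/2)s$, and the theorem follows. ∎

Letting $s\to\infty$ gives

$$\limsup_{s\to\infty}\frac{-\ln P_\tau(s)}s\le(1+\eta)\,\frac g2\,\frac{\ln\Lambda}{\Lambda}. \tag{10}$$

The rate predicted by Eq. (1) is bounded below in these units. It is therefore too large by a factor of at least $c\ln\gamma_0/\ln\ln\gamma_0$. The argument makes no assumption about the presence or absence of KAM tori.

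For a bound in the opposite direction we compare the two clocks.

**Theorem 2.** *For all $s,t\ge0$, and with $P=1$ at negative times,*

$$P_\tau(s)\le P(t)+C(1+t)\,e^{-cs/(1+t)},\qquad P_\tau(s)\le P(cs/\Lambda-1).$$

*Proof.* Suppose that a particle survives for the proper time $s$ but escapes by the inertial time $t$. By Lemma 2(a), it reaches $n\le e^{1-cs/(1+t)}$, unless $s\le C(1+t)$, in which case the first bound is trivial. Lemma 2(b) estimates the measure of such particles. The second bound is Lemma 2(a) with $\nu=m$. ∎

**Corollary.** *Assume that the inertial decay is exponential, $P(t)\le C_0e^{-\kappa t}$, with $C_0$ and $\kappa>0$ independent of $\beta$. Then, for large $s$ and $\gamma_0$, and with constants depending on $C_0$ and $\kappa$,*

$$c\Big(\sqrt s+\frac s\Lambda\Big)\le-\ln P_\tau(s)\le C\Big(\sqrt{s\ln s}+\frac{s\ln\Lambda}\Lambda\Big). \tag{11}$$

*Proof.* Use both bounds of Theorem 2, the first with $t=\sqrt s$, together with Theorem 1 and Eq. (7). ∎

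Thus, if $\beta\to1$ first, an exponential inertial law becomes a stretched exponential with exponent exactly $1/2$. At finite $\beta$, the final rate per unit of $\tau$ is $\gamma_0/(\ln\gamma_0)^{1+o(1)}$, whereas Eq. (1) gives a rate of order $\gamma_0$.

## IV. DECAY LAW NEAR THE LYAPUNOV ORBITS

We now show that the law $e^{-F}$ is exact for the tube, with no hypothesis on the dynamics. The range of $a$ includes the limit $\beta\to1$ of the family studied in Ref. [5].

**Theorem 3.** *There is $a_0>0$ with the following property. Given $\eta>0$, let $\rho$ be small enough. Then, for $a\le a_0$ and all sufficiently large $s$ and $\gamma_0$,*

$$(1-\eta)F(s)\le-\ln Q_\tau(s)\le(1+\eta)F(s),$$

*whereas $Q(t)\le Ce^{-t}$ for all $t\ge0$.*

Parametrize the right wall by the arclength $\sigma$ from the turning point of $\Gamma$, and the left wall by reflection. Let $z_\sigma=(q_\sigma,p_\sigma)$ be the orbit released from rest at $\sigma$ at time 0. Let $(Y(\sigma),\Pi(\sigma))$ be the values of $(y,p_y)$ when it first crosses $x=0$, so that $\Pi(0)=0$. The following lemma is proved in the Appendix.

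**Lemma 4.** *For $a$, $m$ and $|\sigma|$ small, $c\le|Y'|,|\Pi'|\le C$.*

By Lemma 3, an orbit in a thin tube follows $\Gamma$ and bounces alternately at the two walls. By Eq. (5), $n$ has a single minimum $\nu$ in each bounce. Suppose that it is attained at $t=0$, at the point $q_0$. Then $p(0)=b\,\mathbf e$, where $\mathbf e$ is the unit tangent to the level curve of $n$, oriented like $\sigma$, and $b^2=\nu^2-m^2$. Let $\sigma_0$ label the wall point nearest to $q_0$, and put

$$G=\nabla n(q_0),\qquad\lambda=\ln(1/\nu),\qquad\sigma^\pm=\sigma_0\pm\frac{b\lambda}{|G|}. \tag{12}$$

The next lemma says that a bounce displaces the particle along the wall from $\sigma^-$ to $\sigma^+$. The logarithm is the familiar one of motion in a uniform electric field [9].

**Lemma 5.** *For $T/2\le\pm t\le3T/2$ we have $|z(t)-z_{\sigma^\pm}(t)|\le C|b|$.*

*Proof.* By time reversal it suffices to treat $\sigma=\sigma^+$. Write $(\delta q,\delta p)=z-z_\sigma$. Since $\nu-m\le|b|\le\nu$, the product $|b|\lambda^2$ is bounded and

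$$\delta q(0)=-\frac{b\lambda}{|G|}\,\mathbf e+O(|b|),\qquad\delta p(0)=b\,\mathbf e .$$

Moreover, $p_\sigma(t)=tG+O(t^2+t|b|\lambda)$ and $G\perp\mathbf e$. Together with Lemmas 1 and 3, this gives $|p_\sigma+b\mathbf e|\ge ct$ for $0\le t\le3T/2$.

Consider first

$$u(t)=\delta q(0)+\int_0^t\big[v(p_\sigma+b\mathbf e)-v(p_\sigma)\big]dt'.$$

Replacing $p_\sigma$ by $t'G$ changes the integral by $O(|b|)$. To see this, fix a small $t_1$ and split the range in three.

- For $t'\le|b|$, the integrand is bounded.
- For $|b|\le t'\le t_1$, the bound $|D^2v|\le C/|p|^2$ shows that it changes by at most $C|b|(1+|b|\lambda/t')$.
- For $t'\ge t_1$, it is $O(|b|)$.

After the replacement the integral is elementary. Its component along $G$ is $O(\nu-m)$, and we find

$$u(t)=\frac{b}{|G|}\Big[\operatorname{arsinh}\frac{|G|t}\nu-\lambda\Big]\mathbf e+O(|b|),\qquad |u(t)|\le C|b|\,(1+|\ln t|).$$

Now let $r=\delta q-u$. We have $|\delta p-b\mathbf e|\le C\int_0^t|\delta q|$. By Eq. (8),

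$$|\dot r|\le\frac Ct\int_0^t(|u|+|r|)\,dt'\le C|b|(1+|\ln t|)+C\sup_{[0,t]}|r| .$$

Gronwall's inequality gives $|r|\le C|b|$, and then $|\delta p|\le C|b|$. ∎

*Proof of Theorem 3.* The bound $-\ln Q_\tau\le(1+\eta)F$ is Theorem 1. For the other bounds, take an orbit segment in the tube and prolong it at both ends to the next crossing of $x=0$. Number its bounces $j=1,\dots,N$. All the $\lambda_j$ are as large as we wish when $\rho$ and $m$ are small, and $o(1)$ refers to this limit.

*Growth of the tangential momenta.* The crossing between bounces $j$ and $j+1$ is transversal. By Lemma 5 it is given, up to an error $O(|b_j|+|b_{j+1}|)$, by both

$$\big(Y(\sigma_j^+),\Pi(\sigma_j^+)\big)\qquad\text{and}\qquad\big(Y(\sigma_{j+1}^-),-\Pi(\sigma_{j+1}^-)\big).$$

If $\sigma_j^+$ and $\sigma_{j+1}^-$ have opposite signs we compare the first components, and otherwise the second. In both cases Lemma 4 gives

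$$|\sigma_j^+|+|\sigma_{j+1}^-|\le C(|b_j|+|b_{j+1}|). \tag{13}$$

In particular, the crossing lies within $C(|b_j|+|b_{j+1}|)$ of $\Gamma$. Equations (12) and (13) also give $\lambda_j|b_j|\le C(|b_{j-1}|+|b_j|+|b_{j+1}|)$. Since $\lambda_j$ is large,

$$\max(|b_{j-1}|,|b_{j+1}|)\ge c\lambda_j|b_j|,\qquad1<j<N. \tag{14}$$

Let $k$ minimize $|b_j|$, and put $\ell_j=\ln(1/|b_j|)$. We discard $\Gamma$ itself, the only orbit on which two consecutive $b_j$ vanish. Induction in Eq. (14) shows that

$$\ell_{j+1}\le\ell_j-\ln(c\lambda_j),\qquad k<j<N, \tag{15}$$

and symmetrically for $1<j<k$.

Let $L$ be the larger of $\ell_{k-1}$ and $\ell_{k+1}$, among those that exist, with $L=0$ if $N=1$. For $N>1$ the orbit crosses $x=0$ within $Ce^{-L}$ of $\Gamma$, that is, in a set of area $Ce^{-2L}$. By Liouville's theorem, for any $L'>0$,

$$\text{the segments of duration at most }t\text{ with }L\ge L'\text{ have measure at most }C(1+t)e^{-2L'}. \tag{16}$$

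*Inertial time.* A segment of duration $t$ has $N\ge ct$ bounces. By Eq. (15), $L\ge K(N/2-2)$, where the constant $K$ can be made as large as we wish. Then Eq. (16) gives $Q(t)\le Ce^{-t}$.

*Proper time.* Near a turning point, Eq. (5) reads $d^2n/ds^2=(g^2+o(1))n$, and away from it $n$ is bounded below. The comparison used in Lemma 2 then shows that the half period containing bounce $j$ lasts a proper time at most $(2/g+o(1))\lambda_j$.

Since $M(\ell_j)-1\le\lambda_j\le M(\ell_j)$, Eq. (15) implies

$$\lambda_j\le(1+o(1))\big[A(\ell_j)-A(\ell_{j+1})\big],\qquad k<j<N .$$

We sum on both sides of $k$, and bound the three remaining terms by $\lambda_k$. For a segment of proper time $s$ this gives

$$s\le\Big(\frac4g+o(1)\Big)A(L)+C\lambda_k .$$

By Eq. (6) and convexity, either $2L\ge(1-\eta/2)F(s)$ or $\lambda_k\ge c\eta s$. The inertial duration is at most $Cs$, because $n$ is bounded. Equation (16) controls the first case and Lemma 2(b) the second, so

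$$Q_\tau(s)\le Cs\,e^{-(1-\eta/2)F(s)}+Cs\,e^{-c\eta s}.$$

For large $s$ and $\Lambda$ we have $F(s)\ge c\sqrt s$, while $F(s)/s$ is arbitrarily small. The right side is then at most $e^{-(1-\eta)F(s)}$. ∎

Reference [5] also considers timing all escapes with a single clock carried by a trapped particle. For a clock on $\Gamma$, Eq. (9) and the estimate above give a proper time $(2/g+o(1))\Lambda$ per half period. Its mean dilation factor is therefore

$$t/\tau=(gT+o(1))\,\gamma_0/\ln\gamma_0,$$

which is again much smaller than $\bar\gamma$.

## V. CONCLUSIONS

No mean Lorentz factor converts the inertial decay law into the proper-time law uniformly as $\beta\to1$. Near a Lyapunov orbit, the same ensemble decays at least exponentially for one clock and follows the explicit law (7) for the other. The stretched exponential regime lasts until the survival probability has fallen to $\gamma_0^{-2+o(1)}$. It is followed by an exponential whose rate per unit of $\tau$ is asymptotic to

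$$\frac g2\,\gamma_0\,\frac{\ln\ln\gamma_0}{\ln\gamma_0}.$$

The same law bounds the survival in the whole scattering region from below, so a stretched exponential tail can arise with no help from KAM tori.

Two limitations should be noted. First, the upper bound on the survival in the whole region, Eq. (11), assumes exponential inertial decay, which we have not proved, and it leaves a logarithmic gap. Theorems 1–3 do not use this assumption. Second, the results are asymptotic in $\ln\gamma_0$ and do not contradict the short-time simulations of Ref. [5] for $\beta\le0.75$. They concern the Hamiltonian as it stands, which describes a charge in a static electric potential when radiation is neglected.

## APPENDIX: TRANSVERSALITY OF THE LYAPUNOV ORBIT

We prove Lemma 4. For an orbit released from rest, write $p=tw$. Then

$$q(t)=q(0)+\int_0^t\frac{w\,dt'}{\sqrt{(m/t')^2+|w|^2}},\qquad w(t)=\int_0^1\nabla n\big(q(\xi t)\big)\,d\xi .$$

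For $w$ away from zero, the first integrand and its derivatives in $w$ are uniformly bounded and converge as $m\to0$. The system is a contraction for small $t$, and afterwards the flow is regular. Hence $Y$, $\Pi$ and their derivatives depend continuously on $a$, $m$ and the release point, up to $m=0$.

By compactness, it suffices to show that $Y'(0)\ne0$ and $\Pi'(0)\ne0$ for a limit orbit with $a=m=0$. Along its first quarter period, $p_x<0$, $p_y\le0$ and $y\le y_+=(3/2)^{1/3}$.

We first locate this arc. We have

$$\frac{d}{dt}(\sqrt3p_y-p_x)=(\sqrt3y-x)(y+\sqrt3x),\qquad\frac d{dt}(\sqrt3y-x)=\frac{\sqrt3p_y-p_x}{n}.$$

Initially $\sqrt3y-x>0$, because the orbit released at $y_-$ arrives with $p_y<0$. Both quantities therefore stay nonnegative, so $y>0$ and $|p_y|\le|p_x|/\sqrt3$. It follows that $y-\sqrt3x$ increases. The arc lies first in the region $n<1$ and then in the sector $y\ge\sqrt3x$, where $n\ge1$.

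For $t>0$, the variations $\partial_\sigma z_\sigma$ and $\partial_tz_\sigma$ span a Lagrangian plane $\delta p=W\delta q$. The symmetric matrix $W$ satisfies

$$Wv=\nabla n,\qquad\dot W=\nabla^2n-\frac1n\,W(I-vv^{\mathsf T})W .$$

For a unit vector $\mathbf e$ tangent to a level curve of $n$, direct computation gives

$$\mathbf e\cdot(\nabla^2n)\mathbf e=\frac{6(1-n)}{x^2+y^2}. \tag{A1}$$

For small $t$, the quadratic form $W$ in the basis $(\partial_\sigma q_\sigma,v)$ has diagonal entries $t\,\mathbf e\cdot(\nabla^2n)\mathbf e+O(t^2)$ and $g+O(t)$. Its off-diagonal entry is $O(t)$. By Eq. (A1), $W$ is positive definite for small $t$.

It remains so while $n<1$. Indeed, at a first degeneracy a unit kernel vector $\mathbf e$ would satisfy $\mathbf e\cdot\nabla n=\mathbf e\cdot Wv=0$. Then $\mathbf e\cdot\dot W\mathbf e>0$ by Eq. (A1), which is impossible for a form that was positive just before.

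Thus $W_{yy}\ge0$ on entering the sector $y\ge\sqrt3x$, where $0\le f\le y^2$. At any zero of $W_{yy}$ in this sector we have $W_{xy}v_x=f$, and so

$$\dot W_{yy}=2y-\frac{f^2v_y^2}{n\,v_x^2}\ge2y-\frac{y^4}3>0 .$$

Hence $W_{yy}>0$ from then on.

The matrix $W$ cannot blow up along the arc. It is bounded above because $\dot W\le\nabla^2n$, we have $W_{yy}\ge0$, and the other entries are determined by $Wv=\nabla n$ with $v_x\ne0$. So $\partial_\sigma q_\sigma$ and $v$ remain independent. At $x=0$ this gives $Y'(0)\ne0$ and $\Pi'(0)=W_{yy}Y'(0)\ne0$. ∎
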